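\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{tabularx}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\Prob}{\textsc{Two-Operation Open Shop}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\cqed}{\hfill$\diamond$}

\newcommand{\problemdef}[3]{
  \begin{center}\fbox{
  \begin{minipage}{0.95\textwidth}
    \noindent #1\vspace{5pt}\\
    \setlength{\tabcolsep}{3pt}
    \begin{tabularx}{\textwidth}{@{}lX@{}}
      Input: & #2 \\
      Task:  & #3
    \end{tabularx}
  \end{minipage}}
  \end{center}
}

\title{On Which Machine Graphs Can Open Shops with\\ Two Operations per Job Be Scheduled Efficiently?}
\author{Claude}
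\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an open shop, every job needs given amounts of uninterrupted time on given machines, in any order, and the goal is to finish all jobs as early as possible.
Gonzalez and Sahni [JACM~'76] solved the case of two machines.
They proved NP-hardness for three machines if a job may have three operations, and for four machines if every job has at most two.
The case of three machines and at most two operations per job was left open.

We show that this case is solvable in polynomial time.
More generally, call two machines adjacent if they share a job.
Our algorithm handles any number of machines as long as the resulting \emph{machine graph} has maximum degree two, whereas one vertex of degree three makes the problem NP-hard.
For machine graphs of bounded degree and bounded treewidth, and hence for every fixed number of machines, we give a pseudo-polynomial algorithm and an FPTAS.
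On stars, we prove strong NP-hardness.
Our approach is adapted from the work of Kunz, Molter, and Zehavi on temporally disjoint walks.
\end{abstract}

\section{Introduction}

The open shop is one of the three classical models of shop scheduling.
Each job consists of operations on distinct machines.
These may be processed in any order, but without interruption and never two at once.
The objective is to minimize the \emph{makespan}, the time at which the last operation ends.
When Gonzalez and Sahni~\cite{GS76} introduced the model in 1976, they determined its complexity in terms of the number of machines and the number of operations per job, with one exception.
The problem is solvable in linear time on two machines.
It is NP-hard on three machines if a job may have three operations, and on four machines even if no job has more than two.
The exception is the following question.

\begin{quote}
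Can the makespan of a three-machine open shop with at most two operations per job be minimized in polynomial time?
\end{quote}

To the best of our knowledge, the question has remained open since then.
We answer it positively.
We also identify the reason why three machines are easier than four.
If jobs have at most two operations, then every instance has a \emph{machine graph}, in which two machines are adjacent if some job needs both.
It turns out that tractability depends on the maximum degree of this graph rather than on its size.

Our starting point is a routing problem.
Kunz, Molter, and Zehavi~\cite{KMZ23} study agents that walk through a temporal graph and must never occupy a vertex at the same time.
If the underlying graph is a path, then they show that an extremal solution consists of few \emph{segments}, however long the walks are.
Their algorithm tries all choices of segment endpoints and all orders of the segments, and then times each segment greedily.
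An open shop is a problem of the same kind: the machines are agents that must visit certain jobs, and no two of them may visit a job simultaneously.
We carry the segment method over to this setting.
The lemmas of~\cite{KMZ23} do not apply directly, since they charge every segment to a source or a sink, while here the number of compulsory visits is unbounded.
Instead, we arrange the jobs on a line and use exchange arguments to show that, up to a few exceptional jobs, the line can be cut into few segments that are each processed in one piece.

\subparagraph{Related Work.}
Surveys on open shops are due to Woeginger~\cite{Woe18} and Ahmadian et al.~\cite{AKSC21}.
Kononov et al.~\cite{KSS12} classify shop problems by several numerical parameters, among them the number of operations per job.

The work closest to ours concerns shops with a \emph{bottleneck machine}, which is needed by every job.
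In our terms, the machine graph is then a star.
Drobouchevitch and Strusevich~\cite{DS99} gave a linear-time algorithm for three machines and two operations per job under this assumption, and Drobouchevitch~\cite{Dro21} later gave a simpler one.
These algorithms cover the path on three vertices but not the triangle.
For a bottleneck machine and any number of further machines, a $5/4$-approximation is known~\cite{DS01}.

With unrestricted jobs, the problem has a polynomial-time approximation scheme for every fixed number of machines~\cite{SW98}, and it is NP-hard to approximate within a factor below $5/4$ if the number of machines is part of the input~\cite{Wil97}.
Pseudo-polynomial solvability for a fixed number of machines is posed as Open Problem~12.1 in~\cite{LS20}.
Sevastyanov~\cite{Sev19} established it for three machines when all operations of a job have the same length.
Cherniavskii et al.~\cite{Che26} recently determined, up to constant factors, how large the maximum machine load must be relative to the longest operation to guarantee that it equals the optimum.
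Our results need no assumption on the lengths.

Besides the method of~\cite{KMZ23}, we use two classical ideas.
One is that a machine can process all first operations of two-operation jobs before all second operations, which goes back to Jackson~\cite{Jac56}.
The other is job aggregation, used for instance by Sevastianov and Tchernykh~\cite{ST98}.
Their aggregation preserves the standard lower bound on the makespan, whereas ours has to preserve the optimum.

\subparagraph{Our Contribution.}
We write \Prob{} for the problem with at most two operations per job, and $n$ for the number of jobs.
Our main result settles the question of Gonzalez and Sahni.
\begin{itemize}
  \item \Prob{} on three machines can be solved with $O(n^6)$ arithmetic operations.
  More generally, it is solvable in polynomial time on machine graphs of maximum degree two, even if the number of machines is part of the input (Theorem~\ref{thm:main}).
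\end{itemize}
The degree bound is best possible, because the problem is NP-hard on the star with three leaves (Theorem~\ref{thm:claw}).
We show that on every fixed graph, this hardness is only weak.
\begin{itemize}
  \item \Prob{} has a pseudo-polynomial algorithm and a fully polynomial-time approximation scheme (FPTAS) on machine graphs of bounded degree and bounded treewidth.
  In particular, this holds for every fixed number of machines (Theorem~\ref{thm:fptas}).
\end{itemize}
Here, bounded treewidth alone is not enough.
\begin{itemize}
  \item \Prob{} is strongly NP-hard even if the machine graph is a star (Theorem~\ref{thm:star}).
\end{itemize}
The constants hidden in our running times are large, and we have not tried to optimize them.

\section{Preliminaries and Problem Definition}\label{sec:prelims}

We write $[k]$ for $\{1,\dots,k\}$.
An instance has $m$ machines and $n$ jobs.
Every job has one or two \emph{operations}, and every operation has a machine and a positive integer \emph{length}.
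The operations of one job have distinct machines.
The \emph{load} of a machine is the total length of its operations, and $P$ denotes the sum of all loads.
A \emph{schedule} assigns to each operation a time interval of its length within $[0,\infty)$, such that operations with a common job or a common machine receive intervals with disjoint interiors.
Its \emph{makespan} is the largest endpoint of an interval, and $\OPT$ is the smallest possible makespan.

\problemdef{\Prob}{A set of $m$ machines and a set of $n$ jobs, each with at most two operations.}{Compute a schedule of minimum makespan.}

The \emph{machine graph} has the machines as vertices.
It has an edge $\{A,B\}$ if some job has operations on $A$ and on $B$, and we call all such jobs the \emph{jobs of the edge}.

\subparagraph{Plans.}
Let $T$ be at least the maximum load.
A \emph{plan} consists of two lists of operations for each machine $M$, called its \emph{front} and its \emph{back}.
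The plan \emph{contains} some of the two-operation jobs.
Each of these has one operation in a front and the other in a back, and the lists hold no other operations.
The front of $M$ is processed without idle time from time $0$ until a time that we denote by $\ell_M$.
The back of $M$ is processed without idle time from a time that we denote by $r_M$ until time $T$.
Since the load of $M$ is at most $T$, we have
\begin{equation}\label{eq:gap}
  r_M-\ell_M\ \ge\ \text{total length of the operations on $M$ that are not in the plan}\ \ge\ 0.
\end{equation}
A job in the plan is \emph{valid} if its front operation ends no later than its back operation starts.
The plan is \emph{valid} if all its jobs are valid, and \emph{complete} if it contains all two-operation jobs.

\begin{lemma}\label{lem:plan}
Let $T$ be at least the maximum load.
There is a schedule of makespan at most $T$ if and only if there is a complete valid plan.
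\end{lemma}
\begin{proof}
Given a schedule, put the earlier operation of every two-operation job into a front and the later one into a back, and order each list as in the schedule.
Then no front operation ends later and no back operation starts earlier than in the schedule.
Conversely, given a complete valid plan, we can process the one-operation jobs of each machine $M$ during $[\ell_M,r_M]$ by~\eqref{eq:gap}.
\end{proof}

We use three simple facts about plans throughout.
First, deleting a job from a valid plan leaves a valid plan, because front operations can only become earlier and back operations can only become later.
Second, we can insert a job \emph{innermost}, by adding one operation at the end of a front and the other at the beginning of a back.
This moves no other operation.
Third, \emph{mirroring} a plan, that is, exchanging fronts and backs and reversing all lists, preserves validity.

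\subparagraph{Merging.}
To \emph{merge} a set of jobs of one edge means to replace them by a single job whose length on each of the two machines is the sum of their lengths there.
Merging the empty set produces no job.
Merging changes neither the loads nor the machine graph.
It never decreases $\OPT$, since a schedule for the merged instance turns into one for the original instance by subdividing intervals.
A partition of a set of jobs, in which each part consists of jobs of one edge, is \emph{lossless} if merging each of its parts leaves $\OPT$ unchanged.
By Lemma~\ref{lem:plan}, this holds if and only if the merged instance has a complete valid plan for $T=\OPT$.
Every refinement of a lossless partition is lossless.

\section{Hardness of \Prob}\label{sec:hardness}

This section shows that the degree restrictions in our algorithms cannot be dropped.
The first statement is essentially the four-machine result of Gonzalez and Sahni~\cite{GS76}.
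We include a proof in order to exhibit the machine graph.

\begin{theorem}[cf.~\cite{GS76}]\label{thm:claw}
\Prob{} is NP-hard even if the machine graph is the star with three leaves.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_N$ be an instance of \textsc{Partition} with sum $2X$, and let $T=2NX+N$.
Take a center machine $A$ and leaves $B,C,D$.
For each $i\in[N]$, add a job of length $1$ on $A$ and $Nx_i$ on $B$.
Add one job of length $NX$ on $A$ and $NX+N$ on $C$, and one with the same lengths on $A$ and $D$.

The last two jobs have total length $T$.
In a schedule of makespan $T$, they therefore occupy $A$ during $[0,NX]$ and $[NX+N,T]$, and the unit operations lie in $[NX,NX+N]$.
The operations on $B$ that precede the unit operation of their job thus have total length less than $NX+N$.
This total is a multiple of $N$, so it is at most $NX$.
The same holds for the remaining operations on $B$, which yields a solution for \textsc{Partition}.
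Conversely, given such a solution, we process its two halves on $B$ during $[0,NX]$ and $[NX+N,T]$ and obtain makespan $T$.
\end{proof}

\subsection{Strong Hardness on Stars}

If the number of leaves is unbounded, then the hardness no longer relies on large numbers.

\begin{theorem}\label{thm:star}
\Prob{} is strongly NP-hard even if the machine graph is a star.
\end{theorem}

Like Kunz et al.~\cite{KMZ23} in their first result on temporal stars, we reduce from \textsc{Unary Bin Packing}.
Its input consists of item sizes $x_1,\dots,x_N$, a number of bins, and a bin capacity $K$, all in unary.
The problem is NP-hard even if the items have to fill every bin exactly~\cite{JKMS13}.
By adding bins together with items of size $K$, we may assume that there are $2k$ bins with $k\ge2$, and that $\sum_j x_j=2kK$.

Intuitively, the bins are time intervals on the center machine, and every item gets its own fully loaded leaf.
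One operation of that leaf covers the middle of the schedule.
The center operation of the same job is thereby pushed into the bins, and the choice of this job selects a bin for the item.

\begin{construction}\label{constr:star}
For $i\in[k]$, let $c_i=(1+2+\dots+i)K$ and $\delta_i=c_k-c_i$.
Let
\[
  D=\sum_{i\in[k]}\delta_i,\qquad L=5k^3K,\qquad T=(2k-1)L+D,\qquad U=(k-1)L+D-c_k.
\]
Note that $D\le k^3K$ and $0<2U<T$.
We create a center machine and $N+2$ leaves.
\begin{itemize}
  \item The leaf of item $j$ has $2k-1$ jobs: one of each \emph{type} $i\in[k-1]$, and $k$ of type $k$.
  A job of type $i$ has length $i\cdot x_j$ on the center and length $L+\delta_i$ on the leaf.
  Since $\delta_k=0$, the leaf has load $T$.
  \item Each of the other two leaves has one job, of length $U$ on the center and $T-U$ on the leaf.
  We call these two jobs \emph{blockers}. \cqed
\end{itemize}
\end{construction}

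\begin{proof}[Proof of Theorem~\ref{thm:star}]
All numbers in Construction~\ref{constr:star} are polynomially bounded.
We show that the items can be packed if and only if there is a schedule of makespan $T$.

In such a schedule, the leaf of an item is never idle.
Call the $k$-th job on this leaf its \emph{middle job}.
It has $k-1$ jobs on either side.
If it has type $i$, then its leaf operation therefore starts no later than $(k-1)L+D-\delta_i=U+c_i$ and ends no earlier than $T-U-c_i$.
For any given middle job, either bound can be attained by putting all other jobs of types $1,\dots,k-1$ on the corresponding side.

$(\Rightarrow)$
Given a packing, call $k$ of the bins \emph{left} and the others \emph{right}, and number each kind from $1$ to $k$.
The blockers occupy the center during $[0,U]$ and $[T-U,T]$, and their leaves for the rest of the time.
For an item in left bin $i$, we choose a middle job of type $i$ and let its leaf operation start at time $U+c_i$.
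We process the center operations of these jobs from time $U$ on, sorted by type.
Those of type $i$ end by time $U+c_i$, as required.
The right bins are treated symmetrically.
The remaining center operations have total length less than $(2k-1)\cdot k\cdot 2kK<L-D$.
We place them in $[U+c_k,\,T-U-c_k]$, an interval of length $L-D$.
Throughout this interval, the leaf of every item processes its middle job, so no conflict arises.

$(\Leftarrow)$
Consider a schedule of makespan $T$.
Each blocker has total length $T$, so the blockers occupy the center during $[0,U]$ and $[T-U,T]$.
If the middle job of an item has type $i$, then its center operation consequently lies in $[U,U+c_i]$ or in $[T-U-c_i,T-U]$.
We put the item into left bin $i$ or right bin $i$, respectively.
Let $y_i$ be the total size in left bin $i$, and let $E_t=\sum_{i\le t} i(K-y_i)$.
For each $t\in[k]$, the interval $[U,U+c_t]$ contains center operations of total length at least $\sum_{i\le t} iy_i$, so $E_t\ge0$.
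Summation by parts gives
\[
  \sum_{i\in[k]}(K-y_i)=\frac{E_k}{k}+\sum_{t\in[k-1]}\Bigl(\frac1t-\frac1{t+1}\Bigr)E_t\ \ge\ 0.
\]
The same holds for the right bins, and the two sums add up to $2kK-\sum_j x_j=0$.
Hence all $E_t$ vanish on both sides, and every bin receives total size exactly $K$.
\end{proof}

\section{Algorithms for \Prob}\label{sec:algorithms}

Both of our algorithms list, for every edge, partitions of its jobs into a constant number of parts.
The parts play the role of segments.
They then search through all orders of the segments, using the following routine lemma.

\begin{lemma}\label{lem:dp}
Let $c,\Delta,w$ be constants, and let the machine graph have maximum degree at most $\Delta$ and treewidth at most $w$.
Suppose that for every edge we are given at most $\lambda$ partitions of its jobs into at most $c$ parts, with the lengths of the merged jobs.
If one can choose a partition for every edge such that their union is lossless, then an optimal schedule can be found with $O(m\lambda^{\Delta(w+1)}+n)$ arithmetic operations.
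\end{lemma}
\begin{proof}
A \emph{state} of a machine consists of a partition for each incident edge and an arrangement of the at most $c\Delta$ resulting operations into a front and a back.
Every machine has $O(\lambda^\Delta)$ states.
States of two adjacent machines are \emph{compatible} if they choose the same partition for their edge and give each of its merged jobs one front operation and one back operation.
The smallest $T$ for which these jobs are valid depends only on the two states, and we call it their \emph{cost}.

Assignments of states that are compatible on every edge correspond to complete plans of merged instances.
Such a plan yields a schedule whose makespan is at most the maximum of all loads and all costs.
By Lemma~\ref{lem:plan} and our assumption, the minimum of this value is $\OPT$.
Minimizing the maximum cost is a bottleneck problem with one variable per vertex and one binary constraint per edge.
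Standard dynamic programming over a tree decomposition of width $w$ solves it with tables of size $O(\lambda^{\Delta(w+1)})$, and the decomposition can be computed in linear time~\cite{Bod96}.
\end{proof}

\subsection{Algorithm for Maximum Degree Two}\label{sec:degtwo}

We now prove the main result.
Every graph on three vertices has maximum degree at most two, so it includes the case left open by Gonzalez and Sahni~\cite{GS76}.

\begin{theorem}\label{thm:main}
\Prob{} is solvable in polynomial time if the machine graph has maximum degree at most two.
For three machines, $O(n^6)$ arithmetic operations suffice.
\end{theorem}

The idea is as follows.
We take jobs of an edge $\{A,B\}$ whose operation on $B$ is the longer one, and arrange them on a line, sorted by that length.
We delete all but the last three of them from an optimal plan.
Then we let $A$ and $B$ traverse the deleted part of the line in opposite directions.
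The two machines can collide only at the job where they meet (Lemma~\ref{lem:sweep}).
Since $A$ has at most one neighbor besides $B$, the long jobs that we kept allow us to repair this collision, unless it occurs at the very beginning of the schedule (Lemma~\ref{lem:repair}).
In that remaining situation, the original plan is so constrained that we can read off a lossless partition from it (Lemma~\ref{lem:candidates}).

For the three lemmas, we fix $T=\OPT$ and an edge $\{A,B\}$ such that $A$ has degree at most two.
For a job $j$ of this edge, $a_j$ and $b_j$ denote its lengths on $A$ and $B$.
In a plan, the job is \emph{forward} if its operation on $A$ is in the front, and \emph{backward} otherwise.

Consider a plan that contains all two-operation jobs except for one job $k$ of the edge.
We say that it is \emph{stuck at $k$} if $k$ would be invalid when inserted innermost in either direction, that is, if
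\[
  \ell_A+a_k+b_k>r_B\qquad\text{and}\qquad \ell_B+a_k+b_k>r_A.
\]
Together with~\eqref{eq:gap}, this implies
\begin{equation}\label{eq:stuck}
  \ell_A\le r_A-a_k<\ell_B+b_k\le r_B
  \qquad\text{and}\qquad
  \ell_B\le r_B-b_k<\ell_A+a_k\le r_A.
\end{equation}

\begin{lemma}\label{lem:sweep}
Let a valid plan contain all two-operation jobs except for jobs $1,\dots,t$ of the edge $\{A,B\}$.
Then one of the following holds, where all insertions are innermost.
\begin{enumerate}
  \item For some $i\in\{0,\dots,t\}$, inserting $1,\dots,i$ as one merged backward job and $i+1,\dots,t$ as one merged forward job gives a complete valid plan.
  \item For some $k\in[t]$, inserting $1,\dots,k-1$ as one merged backward job and $k+1,\dots,t$ as one merged forward job gives a valid plan that is stuck at $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the plan described in the first item, and let $\alpha_i$ and $\beta_i$ be the values of $\ell_A-r_B$ and $\ell_B-r_A$ in $\Pi_i$.
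By~\eqref{eq:gap}, we have $\alpha_i+\beta_i\le0$.
The new forward job, if present, is valid if and only if $\alpha_i\le0$.
The new backward job, if present, is valid if and only if $\beta_i\le0$.
All other jobs are valid.

Suppose that no $\Pi_i$ is valid.
Then $\alpha_0>0$, and hence $\beta_0<0$, while $\beta_t>0$.
Let $k\ge1$ be the smallest index with $\beta_k>0$.
Since $\Pi_{k-1}$ is invalid, we have $\alpha_{k-1}>0$.
The inequalities $\alpha_{k-1}>0$ and $\beta_k>0$ say precisely that the plan in the second item is stuck at $k$.
By~\eqref{eq:stuck}, this plan satisfies $\ell_A\le r_B$ and $\ell_B\le r_A$, so its new jobs are valid.
\end{proof}

The next lemma is the only step of the structural argument that uses the degree of $A$.

\begin{lemma}\label{lem:repair}
Let a valid plan be stuck at a job $k$ with $a_k\le b_k$.
Suppose that it contains two forward jobs $g,g'$ with $b_g,b_{g'}\ge b_k$, and that $a_k+b_k\le r_B$.
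Then there is a complete valid plan.
\end{lemma}
\begin{proof}
Let $C$ be the neighbor of $A$ other than $B$.
If there is none, let $C$ be an additional machine without operations.
All values $\ell_M$ and $r_M$ refer to the given plan.
Recall from~\eqref{eq:stuck} that $\ell_A\le r_B$.

\emph{Case 1: $\ell_A\ge\ell_B$ and $\ell_A\ge\ell_C$.}
Add the operations of $k$ at the end of the front of $B$ and at the end of the back of $A$.
Job $k$ is valid because $\ell_B+b_k+a_k\le r_B+b_g\le T$.
The only operations that move are those in the back of $A$.
They still start at time $r_A-a_k\ge\ell_A$ or later.
The front operations of their jobs are on $B$ or $C$, and end by time $\max\{\ell_B,\ell_C\}\le\ell_A$.
So the new plan is valid.

\smallskip
In the other two cases, $k$ becomes a forward job.
We name the jobs $g$ and $k$ as $x$ and $y$, in an order to be specified.
The new back of $B$ begins with $x,g',y$, followed by its other operations in their old order.
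None of these other operations starts earlier than before.
On $B$, job $x$ starts at time $r_B-b_k$, job $g'$ starts at time $r_B$ or later, and job $y$ starts at time $r_B+b_k\ge\ell_A+a_k$ or later.
The new front of $A$ will end at time $\ell_A+a_k$, so $y$ is valid in any case.

\emph{Case 2: $\ell_A<\ell_B$.}
Let $x=g$ and $y=k$, and add $k$ at the end of the front of $A$.
No front operation moves.
Jobs $g$ and $g'$ are valid because their operations on $A$ end by time $\ell_A<\ell_B\le r_B-b_k$.

\emph{Case 3: $\ell_A<\ell_C$.}
Choose the names such that $a_x\le a_y$, which implies $a_x\le a_k\le a_y$.
Put $x$ first and $y$ last in the front of $A$.
Job $x$ is valid because $a_x\le a_k\le r_B-b_k$.
Every operation between $x$ and $y$ in the front of $A$ ends by time $\ell_A+a_k-a_y\le\ell_A$.
The back operation of its job is either on $C$, where it starts no earlier than $r_C\ge\ell_C>\ell_A$, or on $B$, where it starts no earlier than $r_B\ge\ell_A$.
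No other front operation moves, so the new plan is valid.
\end{proof}

We can now produce a short list of partitions that contains a lossless one.
It is important that the list does not depend on the rest of the instance.

\begin{lemma}\label{lem:candidates}
Let $J$ be a set of $\nu\ge1$ jobs of the edge $\{A,B\}$ with $a_j\le b_j$ for all $j\in J$.
From the lengths of these jobs alone, one can compute with $O(\nu^2)$ arithmetic operations at most $3\nu$ partitions of $J$, each with at most eight parts, such that one of them is lossless.
\end{lemma}
\begin{proof}
If $\nu\le3$, then we output the partition into singletons.
Otherwise, let $J=[\nu]$ with $b_1\le\dots\le b_\nu$.
For $k\in[\nu-3]$ and $F\subseteq\{k,\dots,\nu\}$, let $\calQ(k,F)$ be the following partition, with empty parts omitted.
The jobs $1,\dots,k-1$ form one part, each job in $F\cup\{k,\nu-2,\nu-1,\nu\}$ forms a part of its own, and all remaining jobs form one part.

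We call an index $k\in[\nu-3]$ \emph{critical} if
\[
  b_1+\dots+b_{k-1}<a_k\qquad\text{and}\qquad a_{k+1}+\dots+a_\nu<2b_k.
\]
There are at most two critical indices.
Indeed, if $k<k'<k''$ were critical, then the first condition would give $a_{k'}>b_k$ and $a_{k''}>b_k$, contradicting the second condition for $k$.
We output the following partitions.
\begin{itemize}
  \item $\calQ(k,\emptyset)$ for every $k\in[\nu-3]$.
  \item $\calQ(k,\{h\})$ for every critical $k$ and every $h$ with $k\le h\le\nu-3$.
  \item $\calQ(k,\{g,e\})$ for every critical $k$, where $g$ and $e$ are two fixed distinct jobs in $\{k,\dots,\nu\}$ such that $a_g$ is smallest and $a_e$ is largest within this set.
\end{itemize}
The bounds on the number of partitions, the number of parts, and the running time are immediate.
It remains to find a lossless partition in the list.

Let $\Sigma$ be a complete valid plan.
After mirroring it if necessary, at least two of the jobs $\nu-2,\nu-1,\nu$ are forward.
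These two jobs serve as the two forward jobs in every application of Lemma~\ref{lem:repair} below.
Delete the jobs $1,\dots,\nu-3$ from $\Sigma$ and apply Lemma~\ref{lem:sweep}.
If its first item holds for some $i$, then $\calQ(\max\{i,1\},\emptyset)$ refines a lossless partition and we are done.
Otherwise, we obtain a valid plan $\Pi$ that is stuck at some $k\in[\nu-3]$.
From now on, $\ell_A,r_A,\ell_B,r_B$ refer to $\Pi$.

If $a_k+b_k\le r_B$, then $\calQ(k,\emptyset)$ is lossless by Lemma~\ref{lem:repair}.
So assume that $r_B-b_k<a_k$.
Let $Y$ be the job obtained by merging $1,\dots,k-1$; if $k=1$, then all statements about $Y$ are to be ignored.
Since $Y$ is backward in $\Pi$, we have
\begin{equation}\label{eq:early}
  b_1+\dots+b_{k-1}\ \le\ \ell_B\ \le\ r_B-b_k\ <\ a_k\ \le\ b_k.
\end{equation}
In particular, the front of $B$ is too short to hold any of the jobs $k+1,\dots,\nu$, so their operations on $A$ are all in the front.
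By~\eqref{eq:stuck} and~\eqref{eq:early}, we get $a_{k+1}+\dots+a_\nu\le\ell_A<\ell_B+b_k<2b_k$.
Hence $k$ is critical.
We now return to $\Sigma$ and consider the directions of the jobs in $Z=\{k,\dots,\nu\}$.

\smallskip
\emph{Case 1: Some job $h\in Z$ is backward in $\Sigma$.}
We show that $\calQ(k,\{h\})$ is lossless.
The last three jobs have the same directions in $\Sigma$ and $\Pi$, so $h\le\nu-3$.
Delete from $\Sigma$ all jobs in $[\nu-3]$ except for $h$.
Insert $\{k+1,\dots,\nu-3\}\setminus\{h\}$ innermost as one merged forward job.
The front of $A$ and the back of $B$ are now no longer than in $\Pi$.
Since $\ell_A\le r_B$, the plan is valid.

The jobs still missing are $Y$ and, unless $h=k$, job $k$.
By~\eqref{eq:early}, each missing job $j$ satisfies $a_j\le b_j\le b_k$.
Apply Lemma~\ref{lem:sweep} to these at most two jobs.
If it yields a complete valid plan, then we are done.
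Otherwise, it yields a valid plan that is stuck at a missing job $j$.
In this plan, $h$ is in the front of $B$.
By~\eqref{eq:gap}, the back of $B$ therefore starts no earlier than $b_h+b_j\ge a_j+b_j$.
So Lemma~\ref{lem:repair} gives a complete valid plan.

\smallskip
\emph{Case 2: All jobs in $Z$ are forward in $\Sigma$.}
We show that $\calQ(k,\{g,e\})$ is lossless.
Delete the jobs $1,\dots,k-1$ from $\Sigma$ and insert $Y$ innermost as a backward job.
In the resulting plan $\Sigma'$, the front of $B$ and the back of $A$ have the same total lengths as in $\Pi$.
Since $\ell_B\le r_A$, the plan $\Sigma'$ is complete and valid.
Its front of $A$ ends at time $\ell_A+a_k$, and its back of $B$ starts at time $r_B-b_k$.

Let $f$ be the job of $Z$ that comes first on $B$ in $\Sigma'$, and let $s\ge r_B-b_k$ be its start time there.
Let $W$ be the job obtained by merging $Z\setminus\{g,e\}$.
This set is nonempty because $|Z|\ge4$, so $b_W\ge b_k$.
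We remove all operations of $Z$ from $\Sigma'$ and insert $g$, $W$, and $e$ as follows.
\begin{itemize}
  \item In the front of $A$, job $g$ takes the list position of $f$, and $W,e$ are added at the end in this order.
  \item In the back of $B$, the sequence $g,W,e$ takes the list position of $f$.
\end{itemize}
Since $a_g\le a_f$, no operation of another job in the front of $A$ becomes later.
By the choice of $f$, no operation of another job in the back of $B$ becomes earlier, and $g$ starts on $B$ exactly at time $s$.
So only the three inserted jobs need to be checked.
On $A$, job $g$ ends no later than $f$ did, and hence by time $s$.
Job $W$ ends on $A$ at time
\[
  \ell_A+a_k-a_e\ \le\ \ell_A\ \le\ r_B\ \le\ s+b_g,
\]
and job $e$ ends on $A$ at time
\[
  \ell_A+a_k\ \le\ r_B+b_k\ \le\ s+b_g+b_W.
\]
The right-hand sides are the start times of $W$ and $e$ on $B$.
Thus the plan is complete and valid, and $\calQ(k,\{g,e\})$ refines a lossless partition.
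\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the jobs of every edge into two classes according to the machine that has their longer operation, breaking ties arbitrarily.
Since every machine has degree at most two, Lemma~\ref{lem:candidates} applies to each nonempty class, and we compute its list of partitions.

We claim that one can pick a partition from every list such that their union is lossless.
To see this, go through the classes one at a time, pick a partition that is lossless for the current instance, and merge accordingly.
Such a step changes neither $\OPT$, nor the machine graph, nor the jobs of the other classes.
So Lemma~\ref{lem:candidates} applies to the next class in the new instance, with the same list.

Combining the lists of its two classes, every edge gets at most $\lambda=9n^2$ partitions with at most $16$ parts each.
Graphs of maximum degree two have treewidth at most two, so Lemma~\ref{lem:dp} finds an optimal schedule with $O(mn^{12})$ arithmetic operations.
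All numbers involved have polynomially many bits.
With three machines, there are only $\lambda^3=O(n^6)$ ways to choose the partitions.
Each choice leaves at most $48$ two-operation jobs, and hence a constant number of complete plans, which we try directly.
\end{proof}

Together with Theorem~\ref{thm:claw}, this gives a dichotomy.

\begin{corollary}
Let $\mathcal{H}$ be a class of graphs that is closed under taking subgraphs.
If all graphs in $\mathcal{H}$ have maximum degree at most two, then \Prob{} with machine graphs from $\mathcal{H}$ is solvable in polynomial time.
Otherwise, it is NP-hard.
\end{corollary}

\subsection{Algorithm for Bounded Degree and Treewidth}\label{sec:fptas}

On graphs of larger degree, few segments still suffice.
What becomes difficult is distributing the jobs among them, and this can be done by dynamic programming over their total lengths.

\begin{theorem}\label{thm:fptas}
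For all constants $\Delta$ and $w$, \Prob{} on machine graphs of maximum degree at most $\Delta$ and treewidth at most $w$ has a pseudo-polynomial algorithm and an FPTAS.
\end{theorem}

To bound the number of segments, we examine an extremal solution.
This works for every machine graph.

\begin{lemma}\label{lem:five}
In every instance, the two-operation jobs have a lossless partition with at most five parts per edge.
\end{lemma}
\begin{proof}
Let $T=\OPT$.
Among all complete valid plans, choose one for which the sequence of all values $\ell_M$, sorted in non-increasing order, is lexicographically smallest.
Consider a job with a front operation of length $p$ on $M$ and a back operation of length $q$ on $M'$.
We claim that
\begin{equation}\label{eq:extremal}
  p+q>\ell_M-\ell_{M'}.
\end{equation}
Otherwise, delete the job and insert it innermost in the opposite direction.
Its front operation then ends at time $\ell_{M'}+q\le\ell_M-p\le r_M-p$, and its back operation starts at time $r_M-p$.
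So the new plan is valid.
The values $\ell_M$ and $\ell_{M'}$ have been replaced by two values that are both smaller than $\ell_M$, contradicting our choice.

Call a set of jobs of one edge \emph{separated} if they all have the same direction and there is a time $t$ such that their front operations end by time $t$ and their back operations start at time $t$ or later.
A separated set can be merged within the plan.
The merged front operation takes the list position of the last front operation of the set, and the merged back operation takes that of the first back operation.
The merged job is then valid.
No other front operation becomes later and no other back operation becomes earlier.
So the plan stays valid, and separated sets that are disjoint from this one stay separated.
It therefore suffices to partition the jobs of each edge into at most five separated sets.

Let $\{A,B\}$ be an edge with $\ell_A\le\ell_B$.
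Its jobs with a front operation on $A$ are separated by $t=\ell_A$.
Among its other jobs, those whose front operation ends by time $\ell_A$ are separated by $t=\ell_A$.
Among the rest, those whose back operation starts at time $\ell_B$ or later are separated by $t=\ell_B$.
Every job that is left has a front operation on $B$ ending after time $\ell_A$ and a back operation on $A$ starting before time $\ell_B$.
By~\eqref{eq:extremal}, these two operations do not both lie within $[\ell_A,\ell_B]$.
Hence the front operation has $\ell_A$ in its interior, or the back operation has $\ell_B$ in its interior.
At most two jobs have this property, and we let each form a set of its own.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
A partition of the jobs of an edge into five possibly empty parts determines a vector of ten merged lengths in $\{0,\dots,P\}$.
Partitions with the same vector produce the same merged jobs.
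By adding the jobs one at a time, we compute all attainable vectors, with one partition for each, in time $(nP)^{O(1)}$.
By Lemma~\ref{lem:five}, we can apply Lemma~\ref{lem:dp} with $c=5$ and $\lambda=(P+1)^{10}$.
This is a pseudo-polynomial algorithm.

For the FPTAS, let $0<\varepsilon\le1$, let $p_{\max}\le\OPT$ be the largest length, and let $\mu=\varepsilon p_{\max}/(2n)$.
Replace every length $p$ by $\lceil p/\mu\rceil$.
The rounded instance has total length $O(n^2/\varepsilon)$, so we can solve it optimally in time polynomial in $m$, $n$, and $1/\varepsilon$.
Scaling its schedule by $\mu$ and shortening the operations gives a schedule for the original instance.

To bound the makespan, take an optimal plan of the original instance.
Every load, and every lower bound on $T$ that the validity of a job imposes in this plan, is a sum of at most $2n$ lengths.
Rounding and scaling back increases each such sum by at most $2n\mu\le\varepsilon\OPT$.
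By Lemma~\ref{lem:plan}, our schedule has makespan at most $(1+\varepsilon)\OPT$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that three-machine open shops with at most two operations per job can be scheduled optimally in polynomial time.
This fills the one gap in the classification of Gonzalez and Sahni~\cite{GS76} by the number of machines and the number of operations per job.
In terms of the machine graph, maximum degree two is the exact limit of polynomial-time solvability, unless $\mathrm{P}=\mathrm{NP}$.
Bounded degree together with bounded treewidth still allows an FPTAS, whereas stars already give strong NP-hardness.

Some questions remain.
With a bottleneck machine, the three-machine problem is solvable in linear time~\cite{DS99,Dro21}, and our algorithm is far slower.
\begin{itemize}
  \item Can \Prob{} on three machines be solved in linear or near-linear time?
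\end{itemize}
Theorem~\ref{thm:star} shows that the degree bound in Theorem~\ref{thm:fptas} is needed, but we have no such result for the treewidth bound.
\begin{itemize}
  \item Is \Prob{} strongly NP-hard on planar machine graphs of maximum degree three?
\end{itemize}
Finally, our arguments rely on every operation being free to move in one direction.
This fails for the middle operation of a job with three operations, so they do not answer the following question.
\begin{itemize}
  \item Is the unrestricted three-machine open shop problem solvable in pseudo-polynomial time?
\end{itemize}

\end{document}
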